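\documentclass[10pt, a4paper]{amsart}
\usepackage{amsfonts, amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Monomial curves with a fixed number of equations and unbounded type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Toric ideal, monomial curve, numerical semigroup, minimal systems of generators, Betti numbers, Cohen--Macaulay type.}
\subjclass{13F65 (Primary) 13D02, 20M14 (Secondary).}

\begin{document}

\begin{abstract}
We show that the Cohen--Macaulay type of a monomial curve is not bounded by any function of the number of its equations. More precisely, for every $n \geq 8$ we construct monomial curves in $\mathbb{A}^n(\Bbbk)$ whose defining ideals have exactly $n+16$ minimal generators, while all the Betti numbers $\beta_2, \ldots, \beta_{n-1}$ tend to infinity. This gives a negative answer to the uniform boundedness problem of Moscariello and Sammartano. Furthermore, for every $\varepsilon>0$ we obtain a family with a constant number of equations in which the type exceeds $m^{1-\varepsilon}$, where the multiplicity $m$ tends to infinity. The minimal generators are found by deciding which fibers have a disconnected graph.
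\end{abstract}

\maketitle

\section*{Introduction}

Let $\Bbbk$ be any field and let $S$ be a numerical semigroup with minimal generating set $\mathcal{A} = \{a_1, \ldots, a_n\}$. The defining ideal $I_\mathcal{A}$ of the monomial curve $x_1 = \tau^{a_1}, \ldots, x_n = \tau^{a_n}$ is the kernel of the corresponding map from $\Bbbk[\mathbf{x}] = \Bbbk[x_1, \ldots, x_n]$ onto the semigroup ring $\Bbbk[S]$. We write $\beta_i(S)$ for the Betti numbers of $\Bbbk[S]$ over $\Bbbk[\mathbf{x}]$; they are nonzero exactly for $0 \leq i \leq n-1$. Two of them have received most of the attention. The first, $\mu(S) = \beta_1(S)$, is the minimal number of generators of $I_\mathcal{A}$. The last, $t(S) = \beta_{n-1}(S)$, is the type of $S$.

For $n = 3$ both numbers are at most three, by Herzog \cite{Herzog70}. For $n=4$ both are unbounded, as examples of Bresinsky \cite{Bresinsky75} and Backelin (see \cite{FGH}) show, but they control each other. Bresinsky proved in \cite[Theorem 7]{Bresinsky88} that $\mu(S) \leq 9\,t(S)+4$, and Chomicz \cite{Chomicz} has recently obtained
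$$t(S) - 11 \leq \mu(S) \leq 4\,t(S)+5 \qquad (n=4).$$

Moscariello and Sammartano asked whether such control is a general phenomenon. Their \emph{uniform boundedness problem} \cite[Problem 24]{MS} reads as follows: in a family of numerical semigroups of fixed embedding dimension $n$, are the Betti numbers $\beta_1, \ldots, \beta_{n-1}$ either all bounded or all unbounded? They single out the question of whether $t(S)$ is bounded by a function of $\mu(S)$, which for $n=4$ is \cite[Problem 25]{MS}. The theorem of Chomicz answers both problems affirmatively for $n=4$, and it is the closest earlier result known to us. For comparison, the Taylor resolution bounds the Betti numbers of a monomial ideal in terms of its number of generators, whereas for arbitrary ideals there is no such bound \cite{Bruns}. The question is on which side the ideals of monomial curves fall.

In this work we prove that $\mu(S)$ bounds none of the higher Betti numbers, in every embedding dimension $n \geq 8$. The basic examples are easy to describe. Take the eight integers that have three digits in base $2N+1$, each digit being $N$ or $N+1$. For every $N \geq 3$, the curve they define has exactly $24$ equations and type at least $N$. The embedding dimensions $5 \leq n \leq 7$ are not decided here.

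Our method comes from the classification of monomial curves in $\mathbb{A}^4(\Bbbk)$ by Katsabekis and Ojeda \cite{KO}. They attach a graph to each fiber of $I_\mathcal{A}$, and they rule out a candidate generator by joining its two monomials through a third one. In our examples this argument disposes of all but a constant number of fibers. Generators arranged as the vertices of a parallelogram have been used before to produce large type, for instance in the semigroups $\langle q^2, q^2+1, q^2+q, q^2+q+1 \rangle$ of type $2q-1$ discussed in \cite{HRW}. There the number of equations necessarily grows too, by \cite{Chomicz}.

The paper has three sections. Section 1 collects the facts on fibers, simplicial complexes and gluing that we need. In Section 2 we define the semigroups and find a minimal system of generators of their ideals, see Theorem \ref{Thm Mu}. In Section 3 we bound the type from below in Theorem \ref{Thm Type} and the other Betti numbers in Theorem \ref{Thm Betti}. The answer to the problem is Theorem \ref{Thm Main}.

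\section{Generalities on fibers and Betti numbers}

We grade $\Bbbk[\mathbf{x}]$ by $\deg_\mathcal{A}(x_i) = a_i$.

\begin{definition}
For $b \in S$, let $G_b$ be the graph whose vertices are the monomials of $\mathcal{A}$-degree $b$, two of them being adjacent when they have a common variable.
\end{definition}

The following result is due to Rosales \cite{Rosales96}; see also \cite{CKT} and \cite[Section 1]{KO}.

\begin{theorem}\label{Thm Graph}
For each $b \in S$, choose one monomial in every connected component of $G_b$, and subtract one of the chosen monomials from each of the others. The binomials so obtained form a minimal system of generators of $I_\mathcal{A}$. In particular, if $G_b$ has $\gamma_b$ connected components, then $\mu(S) = \sum_{b \in S} (\gamma_b - 1)$.
\end{theorem}

An integer $f \notin S$ is a \textbf{pseudo-Frobenius number} if $f + a_i \in S$ for every $i$. The number of such integers equals $t(S)$, and it is smaller than the multiplicity $\min \mathcal{A}$ when $n \geq 2$; see \cite{FGH}.

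For $E \subseteq \mathcal{A}$ we write $a_E$ for the sum of the elements of $E$. Given $b, g \in \mathbb{Z}$, consider the simplicial complexes
$$\Delta_b = \{ E \subseteq \mathcal{A} \mid b - a_E \in S \}, \qquad \Theta_g = \{ E \subseteq \mathcal{A} \mid g + a_E \notin S \}.$$

\begin{theorem}[\cite{CM}, \cite{BH}]\label{Thm Complex}
The Betti number of $\Bbbk[S]$ in homological degree $i$ and $\mathcal{A}$-degree $b$ is $\beta_{i,b} = \dim_\Bbbk \widetilde{H}_{i-1}(\Delta_b; \Bbbk)$.
\end{theorem}

As usual, the complex $\{\varnothing\}$ is regarded as a sphere of dimension $-1$.

\begin{corollary}\label{Cor Sphere}
Suppose that every face of $\Theta_g$ has at most $\sigma$ elements and that some subcomplex of $\Theta_g$ is a sphere of dimension $\sigma - 1$. Then $\beta_{n-1-\sigma,\, b} \neq 0$ for $b = g + a_\mathcal{A}$.
\end{corollary}

\begin{proof}
The sphere carries a nonzero cycle of top dimension, so $\widetilde{H}_{\sigma-1}(\Theta_g; \Bbbk) \neq 0$. A set $E$ belongs to $\Theta_g$ exactly when its complement does not belong to $\Delta_b$. Hence Alexander duality \cite{BT} gives $\widetilde{H}_{i-1}(\Delta_b; \Bbbk) \cong \widetilde{H}^{n-i-2}(\Theta_g; \Bbbk)$. Now take $i = n-1-\sigma$ in Theorem \ref{Thm Complex}.
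\end{proof}

To raise the embedding dimension we use a standard gluing, which goes back to Watanabe \cite{Watanabe}.

\begin{lemma}\label{Lemma Glue}
Let $b \in S \setminus \mathcal{A}$ be odd. Then $S' = \langle 2a_1, \ldots, 2a_n, b \rangle$ has embedding dimension $n+1$, and $\beta_i(S') = \beta_i(S) + \beta_{i-1}(S)$ for every $i \geq 1$.
\end{lemma}

\begin{proof}
Let $\mathbf{x}^\mathbf{u}$ be a monomial of $\mathcal{A}$-degree $b$; it is a product of at least two variables. Since $S'$ is the disjoint union of $2S$ and $b + 2S$, the ring $\Bbbk[S']$ is free over $\Bbbk[2S] \cong \Bbbk[S]$ with basis $1, \tau^b$. Therefore its defining ideal in $\Bbbk[\mathbf{x},y]$ is generated by $I_\mathcal{A}$ and $y^2 - \mathbf{x}^\mathbf{u}$. This ideal lies in the square of the graded maximal ideal, so the $n+1$ generators of $S'$ are minimal. The new binomial is monic in $y$, hence a nonzerodivisor modulo $I_\mathcal{A}\,\Bbbk[\mathbf{x},y]$. The mapping cone of multiplication by it is thus a minimal free resolution of $\Bbbk[S']$.
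\end{proof}

\section{Digits, representations and minimal generators}

From now on $d \geq 3$ and $N \geq 3$ are integers, and we set
$$L = 2N+1, \qquad U = 1 + L + \cdots + L^{d-1}, \qquad m = NU = \frac{L^d-1}{2}.$$
For $\mathbf{t} \in \mathbb{Z}^d$ let $\nu(\mathbf{t}) = t_1 + t_2 L + \cdots + t_d L^{d-1}$. We write $\mathbf{1} = (1, \ldots, 1)$, so that $\nu(\mathbf{1}) = U$ and $\nu(N\mathbf{1}) = m$.

\begin{definition}
Let $S_{d,N}$ be the semigroup generated by
$$\mathcal{A} = \{ a_\epsilon = m + \nu(\epsilon) \mid \epsilon \in \{0,1\}^d \}.$$
\end{definition}

The $a_\epsilon$ are the integers with $d$ digits in base $L$, all equal to $N$ or $N+1$. They are distinct, they lie in $[m, 2m)$, and they include $m$ and $m+1$. So $S_{d,N}$ is a numerical semigroup of multiplicity $m$ and embedding dimension $n = 2^d$. We denote by $x_\epsilon$ the variable of degree $a_\epsilon$.

\subsection{Representations}

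The vectors $(1, \epsilon)$ generate the monoid
$$\Gamma = \{ (k, \mathbf{t}) \in \mathbb{N} \times \mathbb{Z}^d \mid 0 \leq t_i \leq k \text{ for every } i \}.$$

\begin{definition}
A \textbf{representation} of an integer $b$ is an element $(k, \mathbf{t}) \in \Gamma$ with $b = km + \nu(\mathbf{t})$. We call $k$ its \textbf{level}. The \textbf{shape} of a monomial $x_{\epsilon^1} \cdots x_{\epsilon^k}$ is $(k, \epsilon^1 + \cdots + \epsilon^k)$.
\end{definition}

Thus the representations of $b$ are precisely the shapes of the vertices of $G_b$. In particular, $b \in S_{d,N}$ if and only if $b$ has a representation.

\begin{lemma}\label{Lemma Levels}
Let $b$ be an integer.
\begin{itemize}
\item[(a)] If $k \leq 2N$, then $b$ has at most one representation of level $k$.
\item[(b)] If $k \geq 2N$, then $b$ has a representation of level $k$ if and only if $km \leq b \leq km + kU$. In particular, $S_{d,N}$ contains every integer $b \geq 2Nm$.
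\item[(c)] If $b$ has representations of levels $k < k'$, then $k \geq (k'-k)N$.
\item[(d)] If $b$ has more than one representation, then the levels of its representations form a set of at least two consecutive integers.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is the uniqueness of expansions in base $L$.

(b) The inequalities are clearly necessary. Conversely, let $(k, \mathbf{t}) \in \Gamma$ with $\mathbf{t} \neq k\mathbf{1}$, and let $i$ be the least index with $t_i < k$. Raise $t_i$ by one and lower each of $t_1, \ldots, t_{i-1}$ from $k$ to $k - 2N$. This keeps us in $\Gamma$ and increases $\nu(\mathbf{t})$ by one. Starting from $\mathbf{t} = \mathbf{0}$, we reach every value up to $kU$. The last assertion follows because $kU \geq m$.

(c) We have $k'm \leq b \leq km + kU$ and $m = NU$.

(d) Suppose that levels $k$ and $k' \geq k+2$ occur. Then $k \geq 2N$ by (c). For $k<j<k'$ we have $jm \leq b \leq j(m+U)$, so level $j$ occurs by (b). Hence the levels are consecutive. It remains to exclude that all the representations have the same level $k$. In that case $k \geq 2N+1$ by (a). If $b \geq (k+1)m$, then level $k+1$ occurs by (b). Otherwise
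$$(k-1)m \leq b < (k-1)m + 2NU \leq (k-1)m + (k-1)U,$$
and level $k-1$ occurs by (b).
\end{proof}

The next lemma rests on the usual straightening relations of a distributive lattice \cite{Hibi}.

\begin{lemma}\label{Lemma Shape}
Two monomials with the same shape, of level $k \geq 3$, lie in the same connected component of their graph $G_b$.
\end{lemma}

\begin{proof}
If a monomial has a factor $x_\epsilon x_\eta$ with $\epsilon$ and $\eta$ incomparable, replace this factor by $x_{\min(\epsilon,\eta)}\, x_{\max(\epsilon,\eta)}$, where the minimum and maximum are taken coordinatewise. The shape does not change. The old and new monomials have a common variable, since $k \geq 3$. Moreover, the sum of $(\epsilon_1 + \cdots + \epsilon_d)^2$ over the $k$ factors $x_\epsilon$ strictly increases. So the process stops at a monomial $x_{\epsilon^1} \cdots x_{\epsilon^k}$ with $\epsilon^1 \geq \cdots \geq \epsilon^k$. Such a monomial is determined by its shape $(k, \mathbf{t})$, because $\epsilon^j_i = 1$ exactly when $j \leq t_i$.
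\end{proof}

\subsection{Opposite representations}

\begin{definition}
Two nonzero elements $(k, \mathbf{t})$ and $(k', \mathbf{t}')$ of $\Gamma$ are \textbf{opposite} if, for some $i$, either $t_i = 0$ and $t'_i = k'$, or $t_i = k$ and $t'_i = 0$.
\end{definition}

\begin{lemma}\label{Lemma Opposite}
Two nonzero elements of $\Gamma$ are the shapes of two monomials with a common variable if and only if they are not opposite.
\end{lemma}

\begin{proof}
There are such monomials with common variable $x_\epsilon$ exactly when both $(k, \mathbf{t}) - (1, \epsilon)$ and $(k', \mathbf{t}') - (1, \epsilon)$ lie in $\Gamma$. For each $i$, the choice $\epsilon_i = 1$ is allowed when $t_i, t'_i > 0$, and the choice $\epsilon_i = 0$ is allowed when $t_i < k$ and $t'_i < k'$. Since $k, k' > 0$, both choices fail precisely in the two cases of the definition.
\end{proof}

\begin{definition}
A \textbf{short pair} consists of two opposite representations $(k+1, \mathbf{t})$ and $(k, \mathbf{t}')$ of the same integer, with $k < 3N$.
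\end{definition}

The number of short pairs turns out to be independent of $N$.

\begin{proposition}\label{Prop Short}
There are exactly $(4^d+5)/3 - 2^d$ short pairs. Each of them has $k \in \{N, N+1\}$, and its two members are the only representations of their common value.
\end{proposition}

\begin{proof}
Let $(k+1, \mathbf{t})$ and $(k, \mathbf{t}')$ represent the same integer, with $k < 3N$, and put $\mathbf{w} = \mathbf{t}' - \mathbf{t}$. Then $\nu(\mathbf{w}) = m$, that is, $1 + 2\nu(\mathbf{w}) = L^d$. Therefore
$$z_i = L^{-i} \Big( 1 + 2 \sum_{j \leq i} w_j L^{j-1} \Big), \qquad 0 \leq i \leq d,$$
are odd integers satisfying
\begin{equation}\label{Eq Signs}
z_0 = z_d = 1, \qquad 2 w_i = L z_i - z_{i-1} \quad (1 \leq i \leq d).
\end{equation}
We have $|w_i| \leq k+1 \leq 3N$. So $|z_{i-1}| = 1$ implies $L|z_i| \leq 6N+1 < 3L$, and by induction every $z_i$ is $\pm 1$. Conversely, each sequence of signs with $z_0 = z_d = 1$ defines through \eqref{Eq Signs} an integer vector $\mathbf{w}$ with $\nu(\mathbf{w}) = m$, and different sequences give different vectors.

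Fix such a $\mathbf{w}$. We must count the $(k, \mathbf{t})$ with $0 \leq t_i \leq k+1$ and $0 \leq t_i + w_i \leq k$ for which the two representations are opposite. Put $\kappa_i = w_i$ if $w_i > 0$, and $\kappa_i = -w_i - 1$ if $w_i < 0$. The possible values are
$$\begin{array}{c|cccc}
(z_{i-1}, z_i) & (1,1) & (1,-1) & (-1,1) & (-1,-1) \\ \hline
w_i & N & -N-1 & N+1 & -N \\
\kappa_i & N & N & N+1 & N-1
\end{array}$$
For a given $k$ there are $k+1-\kappa_i$ choices of $t_i$ if $k \geq \kappa_i$, and none otherwise. The two representations are opposite exactly when $w_i = k$ or $w_i = -k-1$ for some $i$, that is, when $k = \kappa_i$ for some $i$. Hence the short pairs with difference $\mathbf{w}$ are those with $k = \max_i \kappa_i$.

If all the signs are $1$, then $k = N$ and there is one pair. Otherwise $(z_{i-1}, z_i) = (-1,1)$ for some $i$, so $k = N+1$ and there are $\prod_i (N+2-\kappa_i)$ pairs. The sum of these products over all sign sequences with $z_0 = z_d = 1$ is the upper left entry of the $d$-th power of
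$$\begin{pmatrix} 2 & 2 \\ 1 & 3 \end{pmatrix}.$$
The matrix has eigenvalues $4$ and $1$, and that entry is $(4^d+2)/3$. The constant sequence contributes $2^d$ to this sum, while it gives only one short pair. The total is therefore $(4^d+2)/3 - 2^d + 1$.

Finally, both levels are at most $N+2 \leq 2N$, so Lemma \ref{Lemma Levels}(a) excludes other representations at these levels. A third level would give two levels that differ by at least two, the smaller one being at most $N+1 < 2N$. This contradicts Lemma \ref{Lemma Levels}(c).
\end{proof}

\subsection{Minimal generators}

We can now describe all the graphs $G_b$.

\begin{proposition}\label{Prop Components}
Let $b \in S_{d,N}$.
\begin{itemize}
\item[(a)] If $b$ has a representation of level at most $2$, then it has no other representation, and $G_b$ has no edges.
\item[(b)] If $b$ is the value of a short pair, then $G_b$ has exactly two connected components, one for each member of the pair.
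\item[(c)] In all other cases $G_b$ is connected.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Since $N \geq 3$, uniqueness follows from parts (a) and (c) of Lemma \ref{Lemma Levels}. Two monomials with the same shape of level at most $2$ are equal as soon as they share a variable.

(b) By Proposition \ref{Prop Short}, $b$ has exactly two representations, both of level at least $3$. Apply Lemmas \ref{Lemma Shape} and \ref{Lemma Opposite}.

(c) All the levels are now at least $3$. By Lemmas \ref{Lemma Shape} and \ref{Lemma Opposite}, it is enough to join any two representations of $b$ by a chain of representations in which consecutive members are not opposite. We may assume that $b$ has more than one representation.

Suppose first that some level exceeds $3N$. Then
$$b - 2m - U \geq (3N-1)m - U \geq 2Nm,$$
so $b - 2m - U$ has a representation $(k, \mathbf{t})$ by Lemma \ref{Lemma Levels}(b). Thus $(k+2, \mathbf{t} + \mathbf{1})$ is a representation of $b$. It satisfies $0 < t_i + 1 < k+2$ for every $i$, so it is opposite to no other representation, and we are done.

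Suppose now that all the levels are at most $3N$. Since $b$ is not the value of a short pair, two representations of consecutive levels are never opposite. By Lemma \ref{Lemma Levels}(d) the levels are consecutive and there are at least two of them, so the required chains exist.
\end{proof}

\begin{theorem}\label{Thm Mu}
For all $d \geq 3$ and $N \geq 3$, the defining ideal of $S_{d,N}$ is minimally generated by $\binom{2^d+1}{2} - 3^d$ quadratic binomials together with one binomial for each short pair. Hence
$$\mu(S_{d,N}) = \frac{5 \cdot 4^d + 10}{6} - 3^d - 2^{d-1},$$
which does not depend on $N$. In particular, $\mu(S_{3,N}) = 24$.
\end{theorem}

\begin{proof}
We apply Theorem \ref{Thm Graph} and Proposition \ref{Prop Components}. If $b$ has a representation of level $0$ or $1$, then $G_b$ is a single vertex. There are $\binom{2^d+1}{2}$ quadratic monomials and $3^d$ elements of level $2$ in $\Gamma$, so the integers with a representation of level $2$ contribute $\binom{2^d+1}{2} - 3^d$ generators in total. By Proposition \ref{Prop Short}, different short pairs have different values, and they contribute $(4^d+5)/3 - 2^d$ generators. No other degree contributes.
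\end{proof}

\begin{example}
For $d = 3$ the ideal is generated by the nine quadrics of the Segre variety $\mathbb{P}^1 \times \mathbb{P}^1 \times \mathbb{P}^1$ and the following fifteen binomials, where $\alpha, \gamma, \gamma' \in \{0,1\}$ and $\gamma \leq \gamma'$:
\begin{gather*}
x_{000}^{N+1} - x_{111}^{N}, \qquad
x_{100}^{N+1} x_{\alpha 0 \gamma} - x_{011}^{N} x_{\alpha 1 \gamma}, \qquad
x_{010}^{N+1} x_{\alpha \gamma 0} - x_{101}^{N} x_{\alpha \gamma 1}, \\
x_{110}^{N} x_{1 \gamma 0} x_{\alpha \gamma' 0} - x_{001}^{N-1} x_{0 \gamma 1} x_{\alpha \gamma' 1}.
\end{gather*}
The smallest case is $S_{3,3} = \langle 171, 172, 178, 179, 220, 221, 227, 228 \rangle$.
\end{example}

\begin{remark}
The following picture explains the choice of $m$; it is not needed in the proofs. The elements of $\Gamma$ of level $k$ form a cube of side $k$. The differences between representations of the same integer form a lattice which, for large $N$, is close to a body-centered cubic lattice. As $k$ grows, the translates of the cube first meet near their corners, and this produces the short pairs. They meet along whole facets when $k$ is about $2N$. Such a contact could produce many generators, but by then it is covered by the translates in between. Just before that moment, the uncovered points form thin sets of dimension $d-2$. These are the source of the syzygies found in the next section.
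\end{remark}

\section{Unbounded Betti numbers in $\mathbb{A}^n(\Bbbk)$, $n \geq 8$}

We begin with the last Betti number.

\begin{theorem}\label{Thm Type}
For all $d \geq 3$ and $N \geq 3$ we have $t(S_{d,N}) \geq N L^{d-3} > \frac{1}{3}\, m^{1-2/d}$.
\end{theorem}

\begin{proof}
Consider the $N L^{d-3}$ vectors
$$\mathbf{w} = (2N,\, N-1,\, w_3, \ldots, w_d), \qquad 0 \leq w_i \leq 2N, \quad w_d \leq N-1,$$
and the distinct integers $f = (2N-1)m + \nu(\mathbf{w})$. Each sum $f + a_\epsilon$ is at least $2Nm$, so it belongs to $S_{d,N}$ by Lemma \ref{Lemma Levels}(b). We check that $f$ has no representation of any level $k$.

Since $\nu(\mathbf{w}) < N L^{d-1} \leq m$, we have $f < 2Nm$, which excludes $k \geq 2N$. For $k < 2N$, a representation $(k, \mathbf{t})$ would give the expansion of $f - km$ in base $L$, with all digits at most $k$. If $k = 2N-1$, then $f - km = \nu(\mathbf{w})$ has lowest digit $2N > k$. If $k = 2N-2$, then
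$$f - km = \nu(\mathbf{w}) + m \equiv (N-1) + 2N \cdot L \pmod{L^2}$$
has second lowest digit $2N > k$. If $k \leq 2N-3$, then $f - km \geq 2m = 2NU > kU$. So every $f$ is a pseudo-Frobenius number.

The last inequality holds because $3N \geq L$ and $L^d > m$.
\end{proof}

Theorems \ref{Thm Mu} and \ref{Thm Type} already show that $t(S)$ is not bounded by a function of $\mu(S)$. They also show that the general bound $t(S) < m$ cannot be improved by a fixed power of $m$, even with a constant depending on $\mu(S)$.

\begin{corollary}\label{Cor Growth}
For every $\varepsilon > 0$ there is a family of numerical semigroups, with constant embedding dimension and constant $\mu(S)$, whose multiplicities $m$ tend to infinity and satisfy $t(S) > m^{1-\varepsilon}$.
\end{corollary}

\begin{proof}
Fix $d \geq 3$ with $2/d < \varepsilon$ and take $S_{d,N}$ for all large $N$.
\end{proof}

For the intermediate Betti numbers we take $d = 3$ and compute some of the complexes $\Theta_g$. We identify $\mathcal{A}$ with $\{0,1\}^3$. For $E \subseteq \{0,1\}^3$, let $E_i$ and $E'_i$ be the numbers of elements of $E$ whose $i$-th coordinate is $1$ and $0$, respectively. Thus $E_i + E'_i = |E|$ and $E_i, E'_i \leq 4$.

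\begin{lemma}\label{Lemma Theta}
Let $d = 3$, $N \geq 18$ and $6 \leq y \leq N-12$. Let $r, r', s, s' \in \{0,1,2,3\}$ satisfy $s + s' = \sigma + 1$, where $\sigma = r + r' \leq 5$. Put
$$g = (L-2-\sigma)\,m + \nu(L-1-r,\ N-1-s,\ y).$$
Then
$$\Theta_g = \{ E \mid E_1 \leq r,\ E'_1 \leq r',\ E_2 \leq s,\ E'_2 \leq s' \}.$$
\end{lemma}

\begin{proof}
We have $g + a_E = km + \nu(\mathbf{w})$, where
$$k = L-2-\sigma+|E|, \qquad \mathbf{w} = (L-1-r+E_1,\ N-1-s+E_2,\ y+E_3).$$
The hypotheses give
\begin{gather*}
2N-6 \leq k \leq L+6, \\
L-4 \leq w_1 \leq L+3, \qquad N-4 \leq w_2 \leq N+3, \qquad 6 \leq w_3 \leq N-8.
\end{gather*}
Since $\nu(\mathbf{w}) < NL^2 \leq m$, there is no representation of $g + a_E$ of level greater than $k$. There is none of level at most $k-2$ either, because
$$\nu(\mathbf{w}) + 2m \geq 6L^2 + (L-1)U > (L+4)U \geq (k-2)U.$$
Two levels remain.

\emph{Level $k$.} A representation $(k, \mathbf{t})$ has $t_1 \equiv w_1 \pmod{L}$ and $0 \leq t_1 \leq L+6$. So $t_1$ is $w_1$ or $w_1 - L$. The first value requires $w_1 \leq k$, which means $E'_1 > r'$. The second requires $w_1 \geq L$, which means $E_1 > r$. Conversely, under these respective conditions $(k, \mathbf{w})$ or $(k, (w_1 - L, w_2 + 1, w_3))$ is a representation.

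\emph{Level $k-1$.} Here $\nu(\mathbf{t})$ must equal $\nu(\mathbf{w}) + m = \nu(\mathbf{v})$, where
$$\mathbf{v} = (N-1-r+E_1,\ L-1-s+E_2,\ N+y+E_3).$$
We have $N-4 \leq v_1 \leq N+3$, $L-4 \leq v_2 \leq L+3$ and $v_3 \leq 2N-8$. As $0 \leq t_i \leq L+5$, reduction modulo $L$ forces $t_1 = v_1$, and then $t_2$ is $v_2$ or $v_2 - L$. The first value requires $v_2 \leq k-1$, which means $E'_2 \geq \sigma + 2 - s$, that is, $E'_2 > s'$. The second requires $E_2 > s$. Conversely, since $k - 1 \geq 2N-7$, under these respective conditions $(k-1, \mathbf{v})$ or $(k-1, (v_1, v_2 - L, v_3 + 1))$ is a representation.

Therefore $g + a_E \in S_{3,N}$ if and only if one of the four inequalities in the statement fails.
\end{proof}

\begin{theorem}\label{Thm Betti}
If $N \geq 18$, then $\beta_i(S_{3,N}) \geq N - 17$ for every $2 \leq i \leq 7$.
\end{theorem}

\begin{proof}
For $\alpha, \gamma \in \{0,1\}$, let $P_{\alpha\gamma}$ be the $0$-sphere with vertices $(\alpha, \gamma, 0)$ and $(\alpha, \gamma, 1)$. Let $Q$ be the boundary of the tetrahedron whose four vertices have first coordinate $1$. For $\sigma = 7 - i$ we choose the parameters of Lemma \ref{Lemma Theta} from the following table, in which $*$ denotes the join.
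$$\begin{array}{c|c|l}
\sigma & (r, r', s, s') & \text{sphere of dimension } \sigma-1 \\ \hline
0 & (0,0,0,1) & \{\varnothing\} \\
1 & (1,0,1,1) & P_{11} \\
2 & (2,0,1,2) & P_{11} * P_{10} \\
3 & (2,1,2,2) & P_{11} * P_{10} * P_{01} \\
4 & (2,2,2,3) & P_{11} * P_{10} * P_{01} * P_{00} \\
5 & (3,2,3,3) & Q * P_{01} * P_{00}
\end{array}$$
In each row, the faces of the sphere satisfy the four inequalities of the lemma, so the sphere is a subcomplex of $\Theta_g$. Every face of $\Theta_g$ has at most $r + r' = \sigma$ elements. By Corollary \ref{Cor Sphere}, $\beta_{i,\, g + a_\mathcal{A}} \neq 0$. The $N - 17$ admissible values of $y$ give different degrees $g + a_\mathcal{A}$.
\end{proof}

We are ready to answer the uniform boundedness problem.

\begin{theorem}\label{Thm Main}
For all $n \geq 8$ and $N \geq 18$ there is a numerical semigroup $S$ of embedding dimension $n$ such that, over every field,
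$$\beta_1(S) = n + 16 \qquad \text{and} \qquad \beta_i(S) \geq N - 17 \quad \text{for all } 2 \leq i \leq n-1.$$
Consequently, the uniform boundedness problem \cite[Problem 24]{MS} has a negative answer in every embedding dimension $n \geq 8$. In these dimensions, neither the type nor any other $\beta_i$ with $2 \leq i \leq n-1$ is bounded by a function of the number of equations.
\end{theorem}

\begin{proof}
For $n = 8$ take $S_{3,N}$ and apply Theorems \ref{Thm Mu} and \ref{Thm Betti}. Suppose that $S$ has the stated properties in embedding dimension $n$. Choose an odd element of $S$ that is not a minimal generator, and form $S'$ as in Lemma \ref{Lemma Glue}. Then $\beta_1(S') = \beta_1(S) + 1$. Moreover, $\beta_i(S') \geq \beta_i(S)$ for $2 \leq i \leq n-1$, and $\beta_n(S') = \beta_{n-1}(S)$. The theorem follows by induction on $n$.
\end{proof}

\end{document}
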